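\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\mathrm{i}\partial\bar\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A sharp gluing theorem]{A Sharp Gluing Theorem for Collapsing Warped-QAC Calabi-Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

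\begin{abstract}
We study the warped QAC Calabi-Yau metrics on the hypersurfaces $P(z)+Q(y)=0$ as the singular fibers of the projection to $y$ separate or collide. We prove Yan's gluing theorem in the whole range $\deg Q<\deg P$ and for all collision rates, and we find the optimal rate of convergence to the bubbles. For a cluster of large multiplicity, this rate is set by a long-range interaction with the other singular fibers.
\end{abstract}
\maketitle

\section{Introduction and background}

This paper describes, with the optimal error, the blow-up limits of collapsing Calabi-Yau metrics on a class of affine hypersurfaces.

Li \cite{Li2} showed that near a node of a Lefschetz $K3$ fibration, a collapsing Calabi-Yau metric is modeled on the complete metric on $\CC^3$ constructed in \cite{Li1,CR1,Sz1}. When several singular fibers come together, the expected models are the warped quasi-asymptotically conical (warped QAC) metrics of Conlon-Rochon \cite{CR2} and Yan \cite{Yan}. For certain Fermat hypersurfaces, \cite{CR2} also finds the limit of these metrics as the singular fibers merge. Yan treated the opposite regime, in which they move apart, and so verified a conjecture of Li on affine quadrics. His gluing theorem requires several inequalities between the degrees involved.

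We work in the setting of \cite{Yan}. Let $n\ge2$ and $m=n+1$. Let $P$ be a polynomial on $\CC^{n+1}$ with an isolated critical point at $0$, homogeneous of degree $p$ for an action $a\cdot z=(a^{w_1}z_1,\dots,a^{w_{n+1}}z_{n+1})$ with positive weights. A logarithm of $a$ is understood. Assume that $V_0=\{P=0\}$ carries a Calabi-Yau cone metric $\ddb r^2$ with $r(a\cdot z)=|a|r(z)$. Let $\cP$ be the vector space of polynomials in one variable of degree less than $p$. For $Q\in\cP$ put
\[
X_Q=\{(z,y)\in\CC^{n+1}\times\CC: P(z)+Q(y)=0\}.
\]
Thus $X_0=\CC\times V_0$, and $X_Q$ is smooth exactly when $Q$ has no multiple root. Let $\mu_Q$ be the volume form defined by the Poincar\'e residue of $dz\wedge dy/(P+Q)$, with the constant chosen so that $\mu_0=(\ddb(|y|^2+r^2))^m$.

Let $\psi$ be the homogeneous extension of $r^2$ given by Lemma \ref{psi}, and write
\[
R=\psi^{1/2},\qquad \Phi=\rho^2=|y|^2+\psi,\qquad \omega_\Phi=\ddb\Phi.
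\]
We call a K\"ahler form $\omega=\ddb\phi$ on the regular part of $X_Q$ \emph{admissible} if $\omega^m=\mu_Q$, the norm $|dy|_\omega$ is bounded, and $|\phi-\Phi|\le C(1+\rho)^{2-\delta}$ for some $C,\delta>0$. The metrics of \cite[Theorem 1.1]{Yan} are admissible. Our first result says that they depend continuously on $Q$, even when the degree drops or roots collide.

\begin{theorem}\label{T1}
For each $Q\in\cP$ there is a unique admissible form $\omega_Q=\ddb\phi_Q$, and it is complete if $X_Q$ is smooth. If $Q_\nu\to Q$ in $\cP$, then $\omega_{Q_\nu}\to\omega_Q$ smoothly on compact subsets of the regular part of $X_Q$. If the $X_{Q_\nu}$ are smooth, they also converge in the pointed Gromov-Hausdorff sense to the metric completion of this regular part.
\end{theorem}

\begin{remark}
For smooth $X_Q$, existence and uniqueness are not new. See \cite{Yan}, the general existence theorem of Liu \cite{Liu}, and the uniqueness theorem of Chiu-Sz\'ekelyhidi \cite{CS}. We prove them again because we need estimates that are uniform in $Q$. A degeneration of related metrics in the K\"ahler class is studied in \cite{LM}.
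\end{remark}

Now fix $d\ge2$ distinct points $s_i\in\CC$ and positive integers $q_i$ with $q=\sum q_i<p$. Put $\theta_i=\frac{p-q}{p-q_i}$, and for $t\to\infty$ consider
\[
Q_t(y)=t^{q-p}\prod_{i=1}^d\prod_{j=1}^{q_i}(y-s_i-t^{-\theta_i}s_{i,j}).
\]
After a dilation in $z$, this is the collapsing family of \cite{Yan}. We allow the $s_{i,j}$ to depend on $t$ and to coincide, and ask only that they converge. Blowing up at $s_i$ gives
\[
t^{p\theta_i}Q_t(s_i+t^{-\theta_i}y)=Q_{i,t}(y)\,g_{i,t}(y),\qquad Q_{i,t}=c_{i,t}\prod_j(y-s_{i,j}),
\]
where $g_{i,t}(0)=1$ and $c_{i,t}\to\prod_{l\ne i}(s_i-s_l)^{q_l}$. Let $Q_i=\lim Q_{i,t}$. The map
\[
F_{i,t}(z,y)=\big((t^{-\theta_i}g_{i,t}(y)^{1/p})\cdot z,\ s_i+t^{-\theta_i}y\big)
\]
embeds $X_{Q_{i,t}}\cap\{|y|<ct^{\theta_i}\}$ holomorphically in $X_{Q_t}$.

Yan proved convergence to $\omega_{Q_i}$ for smooth $X_{Q_i}$ under the conditions that $p>2q_i$ for all $i$ and that, with $q_1\le\dots\le q_d$,
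\[
\frac{p+4q_1}{5p-4q_1}>\frac{2q_d}{3p-2q_d}\qquad\text{if } q_1<\frac p4<q_d .
\]
Our main result needs none of these conditions.

\begin{theorem}\label{T2}
Let $q<p$, and put $e_i(t)=t^{-\theta_i}+t^{-2n(p-q)/p}$. The following hold for large $t$.
\begin{enumerate}
\item Let $\Omega\subset\CC^{n+2}$ be a compact set that avoids the singular points of $X_{Q_i}$. For every $j\ge0$,
\[
\big\|t^{2\theta_i}F_{i,t}^*\omega_{Q_t}-\omega_{Q_{i,t}}\big\|_{C^j(\Omega\cap X_{Q_{i,t}})}\le C_{j,\Omega}\,e_i(t).
\]
Moreover $\omega_{Q_{i,t}}\to\omega_{Q_i}$ as in Theorem \ref{T1}.
\item The rate is optimal. If $2n(p-q_i)<p$, or if $\sum_{l\ne i}q_l/(s_i-s_l)\neq0$, then for some $\Omega$ the $C^0$ norm in {\rm(1)} is at least $c\,e_i(t)$.
\item Suppose all the $X_{Q_i}$ are smooth. There is $\delta>0$ such that at every point of $X_{Q_t}$, the form $\omega_{Q_t}$ is within $t^{-\delta}$ of one of three models: $\omega_\Phi$, the product metric on $\CC$ times the fiber through the point, or a bubble $t^{-2\theta_i}\omega_{Q_{i,t}}$.
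\end{enumerate}
\end{theorem}

The condition on the sum in (2) holds whenever $s_i$ is a vertex of the convex hull of the $s_l$. Optimality refers to the maps $F_{i,t}$. Theorem \ref{T4} below gives the same rate for an arbitrary configuration of distant singular fibers.

\begin{remark}
The second term of $e_i$ dominates when $2n(p-q_i)<p$. In this case the Calabi-Yau potential of the fiber over $y$ contains a nonzero multiple of $|Q(y)|^{2n/p}r^{2-2n}$. This term acts like a charge spread along the singular line of $\CC\times V_0$. The field of the distant charges contains the harmonic function $|y|^2-r^2/n$, which is not pluriharmonic and is unchanged by blowing up.
\end{remark}

\begin{example}
For the affine quadrics of Li's conjecture, $p=\frac{2n}{n-1}$ and $q_1=q_2=1$, so the exact rate is $t^{-2/(n+1)}$. For $P=z_1^2+z_2^2+z_3^5$ we have $n=2$ and $p=10$. The choice $q_1=8$, $q_2=1$ lies outside Yan's range. Here $\theta_1=\frac12$, but the exact rate at $s_1$ is $t^{-2/5}$.
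\end{example}

\subsection*{Guide to the proof}
We compare potentials one scale at a time, and subtract harmonic functions of degree at most two. This method, together with the use of Savin's theorem and of a non-concentration estimate, comes from \cite{Sz2,CS}, and it is also used in \cite{Liu}.
\begin{enumerate}
\item Section \ref{S2} implements the method with explicit barriers, which need no knowledge of the metric near the singular fibers. This gives sharp estimates, uniform in $Q$.
\item Section \ref{S3} transplants the bubble to $X_Q$ by a map that is holomorphic near the singular line and close to the identity away from it.
\item Section \ref{S4} proves the upper and lower bounds for the gluing error.
\item Section \ref{S5} treats the global picture and Gromov-Hausdorff limits.
\end{enumerate}

\subsection*{Notation}
The constants $C,c>0$ depend only on $P$, $\psi$ and the parameters fixed in each statement. We write $\Delta_\omega u=\operatorname{tr}_\omega\ddb u$, and $\|Q\|$ for the largest modulus of a coefficient of $Q$. We put $\sigma=1-q_0/p>0$, where $q_0$ is the largest integer less than $p$. Finally,
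\[
B_s=\{(z,y)\in X_Q:\rho<s,\ z\ne0\}.
\]

\section{Construction and uniform properties of the metrics}\label{S2}

\subsection{Geometry of the reference metric}

\begin{lemma}\label{psi}
There is a function $\psi$ on $\CC^{n+1}$ which is smooth, positive and strictly plurisubharmonic away from $0$, equals $r^2$ on $V_0$, and satisfies $\psi(a\cdot z)=|a|^2\psi(z)$. Also $\log\psi$ is plurisubharmonic.
\end{lemma}
\begin{proof}
For a positive function with this homogeneity, $\ddb\log\psi$ annihilates the generator $\mathsf E$ of the action. So $\psi$ is strictly plurisubharmonic exactly when $\ddb\log\psi$ is positive transversally to $\mathsf E$. This holds for the homogeneous function $\psi_0$ that equals $1$ on the unit sphere.

Extend $r^2$ to a smooth positive homogeneous function and add $A|P|^2\psi_0^{1-p}$. For large $A$ the result $\psi_1$ is strictly plurisubharmonic on a set $\{|P|<\delta\psi_0^{p/2}\}$. Put $\psi_2=\delta'\psi_0+A'|P|^{2/p}$. For small $\delta'$ and large $A'$ we have $\psi_2\ll\psi_1$ near $V_0$, and $\psi_2\gg\psi_1$ near the boundary of that set. Let $\log\psi$ be the regularized maximum of $\log\psi_1$ and $\log\psi_2$ on the set, and $\log\psi_2$ outside it.
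\end{proof}

Put $Q_{y_0,s}(y)=s^{-p}Q(y_0+sy)$. The map $(z,y)\mapsto(s\cdot z,y_0+sy)$ takes $X_{Q_{y_0,s}}$ to $X_Q$. It multiplies the volume form by $s^{2m}$, and $\Phi$ by $s^2$ up to an affine function of $y$. So all estimates below can be translated and rescaled. The number $\eps_Q(s)=\|Q_{0,s}\|^{1/p}$ satisfies
\begin{equation}\label{eps}
\lambda^{-\sigma}\eps_Q(s)\le\eps_Q(\lambda s)\le\lambda^{-1}\eps_Q(s),\qquad 0<\lambda\le1.
\end{equation}

Suppose $\eps_Q(1)\le\eps$, and take a point of $B_1$ with $R\ge\eps$. Recall that $dP\ne0$ away from $0$. After rescaling by $R$, a neighborhood of the point therefore lies in a compact family of submanifolds, within $C(\eps/R)^p$ of the cone. We call these neighborhoods \emph{scaled charts}. From Section \ref{S3} on, the symbol $O(\cdot)$ includes the corresponding bounds for derivatives in scaled charts.

Expanding $\omega_\Phi^m$ as in \cite[\S2.1]{Yan} gives
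\[
\omega_\Phi^m=D_Q\,\mu_Q,\qquad D_Q=D_1(z)+|Q'(y)|^2D_2(z).
\]
Here $D_1,D_2$ are smooth and positive away from $0$, they are homogeneous of degrees $0$ and $2-2p$, and $D_1=1$ on $V_0$. Hence $D_Q\ge c$, and on $B_1$
\begin{equation}\label{dens}
|\log D_Q|\le C\eps/R,\qquad |\log D_Q|\le C(\eps/R)^p\ \text{ where } R\ge\eps .
\end{equation}

We use the following known fact. A nonconstant homogeneous harmonic function of nonnegative degree on $V_0$ has degree greater than $1$, and it is the real part of a polynomial if the degree is less than $2$. This is the Lichnerowicz-Obata theorem together with \cite[Corollary 3.6]{CH} and \cite[Theorem 2.14]{HS}. In particular $w_j>1$ and $p>2$.

Let $\cL$ be the span of the real and imaginary parts of $1$, $y$ and those $z_j$ with $w_j<2$. Let $\cH$ be the span of $\re y^2$, $\operatorname{Im}y^2$, the function $\mathsf H=|y|^2-\psi/n$, and fixed smooth homogeneous extensions of a basis of the harmonic functions of degree $2$ on $V_0$. Fix norms on these finite-dimensional spaces. For $H\in\cH$ we have on $B_1$
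\begin{equation}\label{H}
|\ddb H|_{\omega_\Phi}\le C\|H\|,\qquad|\Delta_{\omega_\Phi}H|\le C\|H\|\min\{1,(\eps/R)^p\}.
\end{equation}

\begin{remark}\label{sum}
Suppose $f_s\in\cL$ satisfy $|f_{2s}-f_s|\le Cs^\theta$ on $B_s\cap\{R\ge s/2\}$ for all large dyadic $s$, and $\theta$ is not the degree of a monomial in $\cL$. Then there is one $f\in\cL$ with $|f_s-f|\le Cs^\theta$ on $B_s$ for all such $s$. Indeed, a coefficient of degree $\mu$ in $f_{2s}-f_s$ is at most $Cs^{\theta-\mu}$. Sum from infinity if $\mu>\theta$, and from the first scale if $\mu<\theta$.
\end{remark}

\subsection{Estimates for the Laplacian}

Call a K\"ahler form $\omega$ \emph{$\Lambda$-tame} if $\II\, dy\wedge d\bar y\le\Lambda\omega$ and $\omega^m\le\Lambda\omega_\Phi^m$. For such a form,
\begin{equation}\label{tame}
\Delta|y|^2\le\Lambda,\qquad\Delta\psi\ge c\,\Delta\Phi\ge c^2,\qquad\Delta R\ge cR^{-1}\Delta\Phi .
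\end{equation}
To see this, note that $(\ddb(\psi+\delta|y|^2))^m\ge\delta\omega_\Phi^m$ for $\delta\le1$. The inequality of arithmetic and geometric means gives $\Delta\psi\ge m(\delta/\Lambda)^{1/m}-\delta\Lambda$, which is positive for small $\delta$. The last bound follows from $\ddb R\ge\frac1{4R}\ddb\psi$.

The maximum principle applies to bounded functions on $B_s$ although the set $\{z=0\}$ has been removed: one adds a small multiple of $\log(\psi/s^2)$.

If $\omega_\pm=\ddb\phi_\pm$ and $u=\phi_--\phi_+$, concavity of $\log\det$ gives
\begin{equation}\label{conc}
\Delta_+u\ge\log(\omega_-^m/\omega_+^m)\ge\Delta_-u .
\end{equation}
Also $\Delta_+u\ge-m$ and $\Delta_-u\le m$. Put $N=2n-1$ and
\[
[u]_s=s^{-2}\sup_{B_s}\,(R/s)^N|u|.
\]

\begin{lemma}\label{tube}
Let $\omega$ be $\Lambda$-tame on $B_1$, and let $v$ be bounded above with $\Delta v\ge0$. Then $\sup_{B_{1/2}}v\le C[v_+]_1$.
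\end{lemma}
\begin{proof}
Let $M=\sup(1-\rho)^Nv_+<\infty$, and fix a small $\tau\le\frac14$. Take $x_0=(z_0,y_0)\in B_1$ and put $h=1-\rho(x_0)$. If $R(x_0)\ge\tau h$, then $h^Nv(x_0)\le\tau^{-N}[v_+]_1$.

Otherwise consider the set $\{|y-y_0|<h/4,\ R<\tau h\}$. On it $v\le M'=2^NMh^{-N}$. By \eqref{tame}, for a suitable $C_1$ the function
\[
(\tau h)^{-N}[v_+]_1+16M'h^{-2}\big(|y-y_0|^2+C_1(\tau^2h^2-\psi)\big)
\]
is superharmonic. It dominates $v$ on the boundary, and so at $x_0$. In both cases we obtain $M\le\tau^{-N}[v_+]_1+2^{N+4}C_1\tau^2M$. For small $\tau$ the last term is absorbed.
\end{proof}

\begin{lemma}\label{taylor}
There is $\delta>0$ with the following property. If $h$ is harmonic on $B_{1/2}\subset X_0$ and $|h|\le1$, then $|h-f-H|\le C\rho^{2+\delta}$ for some $f\in\cL$ and $H\in\cH$ with $\|f\|+\|H\|\le C$.
\end{lemma}
\begin{proof}
Interior estimates give $|\p_yh|\le C/R$ on a smaller ball. Applying Lemma \ref{tube} to difference quotients in $y$ bounds $\p_yh$ near the origin. By repetition, all $y$-derivatives of $h$ are bounded there.

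Separation of variables on $V_0$ shows the following. Suppose $v$ is bounded, $|\Delta_{V_0}v|\le Cr^{\mu-2}$, and $\mu>0$ is not the degree of a homogeneous harmonic function. Then $v$ is a sum of homogeneous harmonic functions of degrees in $[0,\mu)$, up to an error $Cr^\mu$.

Choose $\delta\in(0,1)$ so that no such degree lies in $(0,1+\delta]$ or in $(2,2+\delta]$. Since $\Delta_{V_0}=-\p_y\p_{\bar y}$ on harmonic functions, every $y$-derivative of $h$ at $y=0$ is constant up to $Cr^{1+\delta}$. Let $c_0$ be this constant for $\p_y\p_{\bar y}h$. Then $h(\cdot,0)+c_0r^2/n$ is a sum of harmonic functions of degree at most $2$, up to $Cr^{2+\delta}$. Taylor expansion in $y$ completes the proof.
\end{proof}

\begin{lemma}\label{step}
Given $\Lambda$, there are $\lambda,\eta\in(0,\frac14)$ and $C$ as follows. Let $\|Q\|\le\eta$. Let $\omega_\pm$ be $\Lambda$-tame on $B_1$, with $|\omega_\pm-\omega_\Phi|\le\eta$ on $B_{1/2}\cap\{R\ge\eta\}$. Let $u$ and $W=W(R)\ge0$ be smooth and bounded, and suppose
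\[
\Delta_+(u-W)\ge0\ge\Delta_-(u+W),\qquad W+R|W'|+R^2|W''|\le bR^{-N}.
\]
Then $|u|\le W+C[u]_1$ on $B_{1/2}$, and there are $f\in\cL$, $H\in\cH$ with
\[
\|f\|+\|H\|\le C[u]_1,\qquad[u-f-H]_\lambda\le\tfrac12[u]_1+Cb .
\]
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{tube} for $\pm u-W$. For the second we may assume $[u]_1=1$ and $b\le\eta$, since otherwise $f=H=0$ will do.

Consider a sequence of such data with $\eta\to0$. On compact subsets of $\{z\ne0\}$, the hypersurfaces and the operators $\Delta_\pm$ converge to those of the cone, and $\Delta_+u\ge-o(1)$, $\Delta_-u\le o(1)$. By the Krylov-Safonov estimate, a subsequence converges locally uniformly on $B_{1/2}$ to a viscosity harmonic function $h$. It satisfies $|h|\le C$. Take $f,H$ from Lemma \ref{taylor}.

Where $R\le\tau$ we have $R^N|u-f-H|\le b+C\tau^N$. Letting $\tau\to0$, we get $\limsup[u-f-H]_\lambda\le C\lambda^\delta$. If $\lambda$ is fixed with $C\lambda^\delta<\frac12$, the claim therefore holds for small $\eta$.
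\end{proof}

\subsection{Comparison of potentials}

We use Savin's theorem \cite{Sav} in the following standard form; compare \cite[Section 3]{CS}. Let $\Psi$ lie in a $C^\infty$-bounded family of uniformly strictly plurisubharmonic functions on a ball in $\CC^m$. Suppose $\Psi+v$ is smooth and strictly plurisubharmonic, and
\[
\log\det(\Psi+v)_{i\bar j}-\log\det\Psi_{i\bar j}=\beta v+h,\qquad 0\le\beta\le1.
\]
For each $j$ there is $j'$ such that, if $\|v\|_{C^0}+\|h\|_{C^{j'}}$ is small, then a constant times this number bounds $\|v\|_{C^j}$ on a smaller ball.

Let $\psi_b$ be a regularized maximum of $\psi$ and $(2+|z|^2)^a$, with $a>0$ small. It is smooth and strictly plurisubharmonic on $\CC^{n+1}$, and it equals $\psi$ outside a compact set. Put $\Phi_b=|y|^2+\psi_b$.

\begin{prop}\label{crude}
Given $\Lambda$, there are $\eps_0$ and $C$ as follows. Let $\omega=\ddb\phi$ be $\Lambda$-tame on $B_T$, with
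\[
\omega^m=e^{\beta(\phi-\Phi_b)}\mu_Q,\qquad|\phi-\Phi|\le\varsigma T^2,\qquad0\le\beta\le T^{-2}\le\varsigma .
\]
If $1\le s\le T$ and $\eps_Q(s)+\varsigma\log^2(2T)\le\eps_0$, then for some $f\in\cL$,
\[
|\phi-\Phi-f|\le Cs^2\big(\eps_Q(s)+\varsigma\log(2T)\big)\quad\text{on }B_{s/2}.
\]
\end{prop}
\begin{proof}
Put $T_j=\lambda^jT$ and $\eps_j=\eps_Q(T_j)$. As long as $T_j\ge s$, we construct $f_j\in\cL$ and $H_j\in\cH$, starting from $f_0=H_0=0$, such that $u_j=\phi-\Phi-f_j-H_j$ satisfies
\[
E_j:=[u_j]_{T_j}\le C_1(\varsigma+\eps_j),\qquad\|H_j\|\le C_2(j\varsigma+\eps_j).
\]

Assume this for $j$, and rescale $T_j$ to $1$. The form $\omega_+=\ddb(\Phi+H_j)$ is tame and close to $\omega_\Phi$, by \eqref{H}. Savin's theorem shows that $\omega_-=\omega$ is close to $\omega_\Phi$ on $B_{1/2}\cap\{R\ge\eta\}$. Here the term $\beta f_j$ in the equation is small with all derivatives, because $|\beta(\phi-\Phi)|\le\varsigma$ in the original scale and $\cL$ is finite-dimensional.

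By \eqref{dens} and \eqref{H},
\[
|\log(\omega_-^m/\omega_+^m)|\le C(\varsigma+\|H_j\|^2+\eps_j/R).
\]
If $\eps_0$ is small in terms of $C_2$, then $\|H_j\|^2\le\varsigma+\eps_j$. By \eqref{tame} and \eqref{conc}, Lemma \ref{step} applies with $W=C(\varsigma+\eps_j)(1-R)$. It gives
\[
E_{j+1}\le\tfrac12E_j+C(\varsigma+\eps_j),\qquad\|H_{j+1}-H_j\|\le CE_j.
\]
The $\eps_j$ increase geometrically by \eqref{eps}. So the induction closes if we choose $C_1$, then $C_2$, then $\eps_0$. The first claim of Lemma \ref{step} at the last scale gives the result.
\end{proof}

An admissible form is tame, since $D_Q\ge c$. For it we may take $\beta=0$ and $\varsigma=CT^{-\delta}$, and let $T\to\infty$. After decreasing $\eps_0$ we obtain, whenever $\eps_Q(s)\le\ell/s\le\eps_0$,
\begin{equation}\label{U0}
|\phi-\Phi-f|\le C\ell s\ \text{ on }B_s,\qquad|\omega-\omega_\Phi|\le C\ell/R\ \text{ on }B_s\cap\{R\ge C\ell\}.
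\end{equation}
For the second estimate at $(z_0,y_0)$, apply the first with center $y_0$ and radius $2R(z_0)$, and use Savin's theorem. This also bounds derivatives in scaled charts. The constants depend only on the bound for $|dy|_\omega$.

We say that $\omega$ is \emph{controlled on $B_s$ at scale $\ell$} if $\eps_Q(s)\le\ell/s$, the form $\omega$ is $\Lambda$-tame, and $|\omega-\omega_\Phi|\le\Lambda\ell/R$ where $R\ge\Lambda\ell$. For such forms there is a sharper barrier.

\begin{prop}\label{iter}
Fix $\Lambda$ and $\gamma\in(2,2n+1]$ with $\gamma\ne2n$, and put $\kappa=\min\{\gamma,2n\}$. There are $\lambda,\eps_1,C$ as follows. For $0\le j\le J$ let $T_j=\lambda^jT$ and $\ell_j=\eps_jT_j$, with $\sum\eps_j\le\eps_1$. Suppose $\omega_\pm$ are controlled on $B_{T_j}$ at scale $\ell_j$, and $u$ is a smooth bounded function with
\[
\Delta_+u\ge-S_j,\quad\Delta_-u\le S_j\quad\text{on }B_{T_j},\qquad S_j=\tau_j\min\{1,(\ell_j/R)^\gamma\}.
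\]
Then there are $f_j\in\cL$ and $H_j\in\cH$, with $f_0=H_0=0$, such that $E_j=[u-f_j-H_j]_{T_j}$ satisfies
\begin{equation}\label{rec}
E_{j+1}\le\tfrac12E_j+C(\tau_j\eps_j^\kappa+\eps_j\|H_j\|),\qquad\|H_{j+1}-H_j\|\le CE_j .
\end{equation}
With $\cE=[u]_T+\sum\tau_j\eps_j^\kappa$, we have $\sum E_j+\max\|H_j\|\le C\cE$ and
\begin{equation}\label{concl}
|u-f_j|\le C\tau_j\ell_j^\kappa(\ell_j+R)^{2-\kappa}+CT_j^2\cE\quad\text{on }B_{T_j/2}.
\end{equation}
\end{prop}
\begin{proof}
Rescale $T_j$ to $1$ and write $\eps=\eps_j$. Take a smooth positive function $\xi$ with $\xi=1$ on $[0,1]$ and $\xi(x)=x^{-\gamma/2}$ for $x\ge2$. With $K$ large, put
\[
\xi_1(x)=x^{-n}\int_0^xx'^{\,n-1}\xi(x')\,dx',\qquad W_0=(K\eps)^2\int_{\psi/(K\eps)^2}^\infty\xi_1 .
\]
Then $n\xi_1+x\xi_1'=\xi$ and $\xi_1\le C(1+x)^{-\kappa/2}$.

Where $R\le K\eps$ we have $\Delta_\pm W_0=-\Delta_\pm\psi/n\le-c$. Elsewhere $\Delta_\pm\psi$ and $|\p\psi|^2_\pm/\psi$ are within $C\eps/R$ of $n$ and $1$. So with $x=\psi/(K\eps)^2$,
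\[
\Delta_\pm W_0\le-\xi(x)+CK^{-1}x^{-1/2}(\xi+\xi_1)\le-\tfrac12\xi(x),
\]
because $\gamma\le\kappa+1$. Fixing $K$, we have shown that
\begin{gather*}
\Delta_\pm W_0\le-c\min\{1,(\eps/R)^\gamma\},\\
W_0+R|W_0'|+R^2|W_0''|\le C\eps^\kappa(\eps+R)^{2-\kappa}.
\end{gather*}

By \eqref{H} and the control on $\omega_\pm$, we have $|\Delta_\pm H_j|\le C\|H_j\|(\eps/R)\Delta_\pm\Phi$. Hence Lemma \ref{step} applies to $u-f_j-H_j$ with
\[
W=C\tau_jW_0+C\eps\|H_j\|(1-R).
\]
This gives \eqref{rec}. Summing, we get $\max\|H_j\|\le C\sum E_j\le C\cE+C\eps_1\max\|H_j\|$, and the last term is absorbed. Finally, \eqref{concl} follows from the first claim of Lemma \ref{step}.
\end{proof}

From now on, unless stated otherwise, we take
\[
\gamma=\min\{p,2n+1\}\ \text{ if }p\ne2n,\qquad\gamma=2n-1\ \text{ if }p=2n .
\]
Thus $\kappa=2n$ if $p>2n$. For admissible $\phi$, apply Proposition \ref{iter} to $u=\phi-\Phi$, with $\omega_+=\omega_\Phi$, $\omega_-=\omega$ and $\tau_j=C$. The hypotheses hold by \eqref{dens}, \eqref{conc} and \eqref{U0}. Letting $T\to\infty$, we find that whenever $\eps_Q(s)\le\ell/s\le\eps_0$, there is $f\in\cL$ with
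\begin{equation}\label{U}
|\phi-\Phi-f|\le C\ell^\kappa(\ell+R)^{2-\kappa}\quad\text{on }B_s .
\end{equation}

\subsection{Existence, uniqueness and continuity}
We now prove Theorem \ref{T1}. The statements on completeness and Gromov-Hausdorff convergence are left to Section \ref{S5}.

\subsubsection*{Uniqueness}
Apply Proposition \ref{iter}, with $\tau_j=0$, to the difference $u$ of two admissible potentials. Since $[u]_T\to0$ as $T\to\infty$, we see from \eqref{concl} that $u\in\cL$.

\subsubsection*{A perturbed equation}
Let $X_Q$ be smooth. In this step the constants may depend on $Q$. The metric $\omega_b=\ddb\Phi_b$ is complete with bounded geometry, and $\log(\omega_b^m/\mu_Q)$ is bounded with all derivatives. Indeed, where $R\ge1$ we have $(1+|y|)^{\deg Q}\le CR^p$, so scaled charts apply. A set where $R$ is bounded is either compact or invariant under translation in $y$.

Let $\beta=T^{-2}$. The theorem of Cheng and Yau \cite[Theorem 4.4]{CY} gives a complete metric $\omega=\ddb\phi$, uniformly equivalent to $\omega_b$, with
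\[
\omega^m=e^{\beta(\phi-\Phi_b)}\mu_Q,\qquad\beta|\phi-\Phi_b|\le\sup|\log(\omega_b^m/\mu_Q)| .
\]
Its Ricci form is $\beta(\omega_b-\omega)\ge\beta(\II\,dy\wedge d\bar y-\omega)$. So the bounded function $S=|\p y|^2$ satisfies $\Delta S\ge\beta(S^2-S)$, and the Omori-Yau maximum principle gives $S\le1$. Thus $\omega$ is tame, uniformly in $T$.

Rescale $T$ to $1$ and put $v=\phi-\Phi$, so that $|v|\le C_1$. Let $A=T^{\sigma/4}$ and $\ell=CAT^{-\sigma}$. By \eqref{dens} and \eqref{conc}, on $B_A$ we have
\[
\Delta_{\omega_\Phi}v\ge v-C(\ell/R+T^{-2}),\qquad\Delta_\omega v\le v+C(\ell/R+T^{-2}).
\]
For large $C_2$, the maximum principle for $\Delta_{\omega_\Phi}-1$ gives
\[
v\le C_2\ell(A-R)+A^{-2}(C_1\Phi+C_2).
\]
Since $\Delta_\omega\phi=m$, the same bound holds for $-v$ with $\Phi$ replaced by $\phi+C_1$. Hence $|v|\le CT^{-\sigma/2}$ on $B_1$. Proposition \ref{crude} therefore applies with $\varsigma=CT^{-\sigma/2}$.

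\subsubsection*{Interior estimates}
Fix a large $A$. By Proposition \ref{crude}, after subtracting an element of $\cL$ the potential $\phi$ is bounded on $B_{2A}$, uniformly for large $T$. By Savin's theorem, $\omega$ is comparable to $\omega_\Phi$ on $\{R=A,\ |y|\le A\}$.

Now put $S=\Delta_\omega(|z|^2+|y|^2)$ and $\chi=A^2-|y|^2$. The Chern-Lu inequality gives $\Delta\log S\ge-\beta$, and $|\p y|\le1$ gives $\Delta\log\chi\ge-C\chi^{-2}$. Consider the function
\[
\log(\chi^2S)+|z|^2+|y|^2\qquad\text{on }\{R\le A,\ |y|<A\}.
\]
At an interior maximum we get $S\le1+C\chi^{-2}$. So $\chi^2S$ is bounded, and $\omega$ is locally bounded below by a multiple of the Euclidean metric. The equation then bounds $\omega$ above on compact subsets of the regular part. The Evans-Krylov and Schauder estimates bound all derivatives there.

\subsubsection*{Limits}
Let $T\to\infty$ along a subsequence. The limit solves $\omega^m=\mu_Q$ with $|\p y|\le1$. It is admissible by Proposition \ref{crude} and Remark \ref{sum}.

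Since $|\p y|\le1$, the constants in \eqref{U0} and \eqref{U} are now independent of $Q$. It follows that the interior estimates, and the bound $|\phi_Q-\Phi|\le C(1+\rho)^{2-\delta}$ for a suitable choice of potential, are uniform for $Q$ in a bounded subset of $\cP$.

Approximating by polynomials with simple roots, we obtain an admissible form for every $Q\in\cP$, with the same estimates. If $Q_\nu\to Q$, every subsequential limit of $\omega_{Q_\nu}$ is admissible, and so equals $\omega_Q$. \qed

\section{Metric ansatz near a cluster of singular fibers}\label{S3}

\subsection{The fiber metrics}
Let $Y$ be a smooth $(1,0)$ vector field on $\CC^{n+1}\setminus0$, homogeneous of degree $-p$ under real dilations, with $Y(P)=1$. By the flow of a $(1,0)$ field $Z$ we mean the flow of $Z+\bar Z$. The time-one flow of $-Q(y)Y$ identifies $X_0$ with $X_Q$ where $R^p\gg|Q(y)|$.

Take $Q=1$ and let $s\to\infty$ in \eqref{U}. We get a potential with $|\phi_1-\Phi|\le C(1+R)^{2-\kappa}$. Such a potential is unique, so $\phi_1-\Phi$ is independent of $y$. Thus $\phi_1=|y|^2+\varphi(z)$, where $\ddb\varphi$ is the asymptotically conical Calabi-Yau metric of \cite{CH} on $V_1=\{P+1=0\}$. For a constant $a\ne0$ the corresponding potential is $|y|^2+\varphi_a$, where
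\[
\varphi_a(z)=|a|^{2/p}\varphi(a^{-1/p}\cdot z).
\]
We put $\varphi_0=r^2$.

\begin{lemma}\label{AC}
If $p>2n$, then $\varphi=\psi+c_VR^{2-2n}+O(R^{2-2n-\delta})$ for some $\delta>0$ and $c_V>0$.
\end{lemma}
\begin{proof}
We have $\varphi-\psi=O(R^{2-2n})$. So on the cone the equation gives $\Delta(\varphi-\psi)=O(R^{-p}+R^{-4n})$, and separation of variables gives the expansion.

For the sign we use a Bochner argument, as is done for the renormalized volume in \cite{BH}. The function $\mathsf b=|\p\varphi|^2-\varphi$ satisfies
\[
\Delta\mathsf b=|\nabla^{1,0}\p\varphi|^2,\qquad\mathsf b=-n^2c_VR^{2-2n}+O(R^{2-2n-\delta}).
\]
Integrating, $c_V$ is a positive multiple of $\int|\nabla^{1,0}\p\varphi|^2$. If this integral vanished, $\varphi$ would be proper and strictly convex, so $V_1$ would be contractible. But $V_1$ is the Milnor fiber of an isolated critical point, so it is not contractible.
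\end{proof}

\subsection{Transplanting the bubble}\label{S32}
Let $Q_*$ range over a compact set of polynomials of degree exactly $k\ge0$. Let
\[
Q=Q_*g\in\cP,\qquad g(0)=1,
\]
where $g$ is a nonconstant polynomial with no zeros in $\{|y|<L\}$, and $L$ is large. On $\{|y|\le L/2\}$ we have $|\log g|\le C|y|/L$, and the $j$-th derivative of $\log g$ is at most $CL^{-j}$. The map
\[
F(z,y)=(g(y)^{1/p}\cdot z,\ y)
\]
is a biholomorphism from $X_{Q_*}$ to $X_Q$ over $\{|y|<L\}$, and $F^*\mu_Q=|g|^{2n/p}\mu_{Q_*}$. Put
\[
\ell=\ell(\rho)=(1+\rho^2)^{k/2p},\qquad\tau=(1+\rho)/L .
\]
For $1\le s\le L$, both $\eps_Q(s)$ and $\eps_{Q_*}(s)$ are at most $C\ell(s)/s$.

Write $\omega_*=\omega_{Q_*}=\ddb\phi_*$. Apply \eqref{U} on dyadic balls, and use Remark \ref{sum} with $\theta$ slightly less than $2k/p$. This is possible because $\kappa>2$. It allows us to normalize $\phi_*$ so that
\begin{equation}\label{norm}
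|\phi_*-\Phi|\le C\ell^2\quad\text{on }X_{Q_*}.
\end{equation}
For $k=0$ we take $\phi_*=|y|^2+\varphi_{Q_*}$. By \eqref{U0} we can fix $K$ so that where $R\ge K\ell$, the form $\omega_*=\omega_\Phi+O(\ell/R)$ is close to $\omega_\Phi$, and $\phi_*-|y|^2=O(R^2)$.

Let $\chi$ be a cutoff that equals $1$ where $R\le2K\ell$ and $0$ where $R\ge3K\ell$. The vector field
\[
Z=\chi\,\mathsf E/p+(1-\chi)PY
\]
satisfies $Z(P)=P$. So the time-one flow of $(\log g(y))Z$ is a diffeomorphism $\Theta$ from $X_{Q_*}$ to $X_Q$ over $\{|y|<L/2\}$, and it preserves $y$. Our approximate solution is
\[
\hat\phi=\phi_*\circ\Theta^{-1},\qquad\hat\omega=\ddb\hat\phi .
\]

\begin{prop}\label{ansatz}
There is $c>0$ such that, with $T=cL$, the form $\hat\omega$ is K\"ahler on $B_T$. It is controlled on $B_s$ at scale $C\ell(s)$ for $C\le s\le T$, and
\begin{gather}
|\log(\hat\omega^m/\mu_Q)|\le C\tau\min\{1,(\ell/R)^p\},\qquad|F^*\hat\phi-\phi_*|\le C\tau\rho^2,\label{ric}\\
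[\phi_Q-\hat\phi-f]_T\le CL^{-\kappa(1-k/p)}\quad\text{for some }f\in\cL.\label{top}
\end{gather}
\end{prop}
\begin{proof}
If $c$ is small, then $\Theta=F$ where $R\le K\ell$. There $F^*\hat\omega=\omega_*$ and $\hat\omega^m=|g|^{-2n/p}\mu_Q$, so the claims on $\hat\omega$ and \eqref{ric} hold.

Where $R\ge K\ell$, in scaled charts we have $Z=O((\ell/R)^p)$ along the flow, because $|P|\le C\ell^p$. Hence $\Theta$ differs from the inclusion $X_{Q_*}\subset\CC^{n+2}$ by $O(\tau(\ell/R)^p)$. It therefore changes the complex structure, the volume form and $\omega_\Phi$ by the same order. Since $\Theta$ preserves $y$ and $\phi_*-|y|^2=O(R^2)$,
\[
\Theta^*\hat\omega=\omega_*+O(\tau(\ell/R)^p).
\]
Also $\Theta^{-1}F$ moves points by $O(\tau)$ in scaled charts. This proves all claims except \eqref{top}.

Write $\ell_L=\ell(L)$, and let $f_*$ be the function in \eqref{U} for $\phi_*$ on $B_L$. By \eqref{norm}, $|f_*|\le C\ell_L^2$ there. Comparing $\Phi+f_*$ with its composition with $\Theta^{-1}$ gives
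\begin{equation}\label{split}
\begin{split}
\big|(\hat\phi-\Phi-f_*)&-(\phi_*-\Phi-f_*)\circ\Theta^{-1}\big|\\
&\le C(\ell_L^2+R^2)\min\{1,(\ell_L/R)^p\}.
\end{split}
\end{equation}
Now \eqref{top} follows from \eqref{U} for $\phi_*$ and for $\phi_Q$.
\end{proof}

\section{The gluing theorem}\label{S4}

\begin{theorem}\label{T4}
In the setting of Section \ref{S32}, put $\alpha=2n(1-k/p)$. For $L\ge C$ and $1\le A\le cL$, there is $f\in\cL$ such that
\[
|F^*(\phi_Q-f)-\phi_*|\le CA^3L^{-\min\{1,\alpha\}}\quad\text{on }B_A\subset X_{Q_*}.
\]
\end{theorem}

\subsection{The case $\alpha\ne1$}\label{S41}
Apply Proposition \ref{iter} to $u=\phi_Q-\hat\phi-f$, with $f$ as in \eqref{top}. Take $\omega_+=\hat\omega$, $\omega_-=\omega_Q$, and
\[
T=cL,\qquad\eps_j=CT_j^{k/p-1},\qquad\tau_j=CT_j/L .
\]
Stop at a scale $T_J\ge4A$ comparable to $A$ and large enough that $\sum\eps_j\le\eps_1$. With $\alpha'=\kappa(1-k/p)$ we obtain
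\begin{equation}\label{E}
\cE\le CL^{-\alpha'}+CL^{-1}\sum_jT_j^{1-\alpha'} .
\end{equation}

If $p>2n$, then $\alpha'=\alpha$. If $p\le2n$, then $\alpha\ge\alpha'>1$. Indeed $k+1<p$, because $g$ is not constant. So $\alpha'=p-k>1$ when $p<2n$, and $\alpha'\ge(2n-1)/n$ when $p=2n$.

Thus for $\alpha\ne1$ the sum is geometric, and $\cE\le CL^{-\min\{1,\alpha\}}$. The theorem follows from \eqref{concl} and \eqref{ric}.

\begin{remark}
If $g$ is a constant near $1$, the same proof with $\tau=|g-1|$ and $T\to\infty$ gives the bound $CA^2|g-1|$. So in Theorem \ref{T2} one may replace $c_{i,t}$ by its limit, at the cost of an extra error $C\max_{l\neq i}t^{-\theta_l}$.
\end{remark}

\subsection{The case $\alpha=1$}
Here \eqref{E} loses a factor $\log L$, which we remove by correcting the ansatz. We have $p>2n$ and $k\ge1$, and $\ell^{2n}$ is comparable to $(1+\rho)^{2n-1}$. Put
\[
\eps=\ell/(1+\rho),\qquad b=\min\{1,(\ell/R)^{2n}\}.
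\]
We will construct $\tilde u$ on $B_{cL}$ such that, for some small $\delta>0$,
\begin{equation}\label{corr}
\begin{gathered}
|\tilde u|\le C\tau\ell^{2n}(\ell+R)^{2-2n},\qquad|\ddb\tilde u|_{\hat\omega}\le C\tau b,\\
\big|\log\big((\hat\omega+\ddb\tilde u)^m/\mu_Q\big)\big|\le C\tau\eps^\delta b .
\end{gathered}
\end{equation}
Given $\tilde u$, repeat Section \ref{S41} with $\hat\phi+\tilde u$ in place of $\hat\phi$, with $\gamma=2n-\delta/2$, and with $\tau_j=C\eps_j^\delta T_j/L$. The initial norm is still at most $C/L$, and now
\[
\cE\le CL^{-1}+CL^{-1}\sum_j\eps_j^{\delta/2}\le CL^{-1}.
\]
Since $|\tilde u|\le CA^3/L$ on $B_{2A}$, the theorem follows.

\subsubsection*{Away from the singular line}
Choose $A_1\ge1$ so that the roots of $Q_*$ lie in $\{|y|<A_1/2\}$. Let $M(y)$ be the product of $|Q|^{2n/p}-|Q_*|^{2n/p}$ with a radial cutoff, supported in $\{A_1\le|y|\le L/2\}$ and equal to $1$ on $\{2A_1\le|y|\le L/4\}$. Then $|\nabla^jM|\le CL^{-1}|y|^{2n-j}$.

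Up to an error $CL^{-1}|y|^{2n}(|y|^{-1}+|y|/L)$, the function $M$ is a radial function times $\re(g'(0)y)$. Define on the cone
\[
w=\frac{(n-1)c_V}{\pi}\int_\CC M(y')\Big(\frac1{(r^2+|y-y'|^2)^{n}}-\frac{1+2n\re(y/y')}{|y'|^{2n}}\Big)dA(y').
\]
This function is harmonic where $r>0$.

For $\rho\ge1$, the region $|y'|\le2\rho$ contributes at most $CL^{-1}\rho^{2n}r^{2-2n}$. For $|y'|>2\rho$, the kernel equals
\[
|y'|^{-2n-2}\big(n^2|y|^2-nr^2+n(n+1)\re(y^2\bar y'/y')\big)
\]
up to $C\rho^3|y'|^{-2n-3}$. The displayed term has angular frequencies $0$ and $2$ in $y'$, while the main term of $M$ has frequency $1$. So their product integrates to zero. The remaining terms contribute at most $C\rho^2/L$.

Using also the bound on $\nabla M$ and $\int_\CC(r^2+|y'|^2)^{-n}dA=\frac\pi{n-1}r^{2-2n}$, we get
\begin{equation}\label{w}
\begin{split}
w&=O(\tau\ell^{2n}r^{2-2n}),\\
w&=c_VM(y)r^{2-2n}+O(\tau\ell^{2n}r^{3-2n}\rho^{-1})\quad\text{if }r\le|y|/2 .
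\end{split}
\end{equation}
Regard $w$ as a function on $X_Q$ by replacing $r$ with $R$. Then $\Delta_{\hat\omega}w=O(\tau(\ell/R)^{2n+1})$. Put $\delta_1=1/(16n)$. By \eqref{ric}, the function $w$ satisfies \eqref{corr} where $R\ge\ell\eps^{-\delta_1}$ and $\rho$ is large.

\subsubsection*{Near the singular line}
Now let $R\le2\ell\eps^{-\delta_1}$, with $\rho$ large. In this step scaled charts have size $\ell+R$. Put
\[
\Psi_Q=|y|^2+\varphi_{Q(y)},\qquad\Psi_*=|y|^2+\varphi_{Q_*(y)},\qquad w'=\Psi_Q-\Psi_*\circ\Theta^{-1}.
\]
In these charts $\Theta$ differs from $F$ by $O(\tau)$. Lemma \ref{AC} and the estimates for $\Theta$ show that $w'$ satisfies the first line of \eqref{corr}. They also give, for $R\ge K\ell$,
\begin{equation}\label{w'}
w'=c_VM(y)R^{2-2n}+O(\tau\ell^{2n+\delta}R^{2-2n-\delta}).
\end{equation}
We have $\hat\phi+w'=\Psi_Q+v\circ\Theta^{-1}$, where $v=\phi_*-\Psi_*$.

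We claim that in scaled charts $v$ is constant up to $O(\eps^{1/4}(\ell+R)^2)$. Center at the given $y_0$ and rescale by $|Q_*(y_0)|^{1/p}$. The roots of $Q_*$ are then at distance at least $c/\eps$. The case $k=0$ of the theorem is already proved. With $A=\eps^{-1/4}$, it gives $|v-f|\le C\eps^{1/4}$ on $B_A$ for some $f\in\cL$. By \eqref{norm}, $v$ is bounded on $B_A$, and hence so is $f$. The nonconstant monomials of $\cL$ have degree at least $1$, so their coefficients in $f$ are at most $C/A$. Savin's theorem then gives the claim.

Put $h=Q^{1/p}$ and $z'=h^{-1}\cdot z\in V_1$, so that $\Psi_Q=|y|^2+|h|^2\varphi(z')$. A direct computation gives
\[
(\ddb\Psi_Q)^m/\mu_Q=1-|h'(y)|^2\,\mathsf b(z'),
\]
where $\mathsf b$ is the bounded function in the proof of Lemma \ref{AC}. The same formula holds for $Q_*$. Since $h'=O(\eps)$, the logarithms of these two densities differ by $O(\tau\eps^2)$ at points that correspond under $\Theta$.

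The complex structures, and the forms $\ddb\Psi_Q$ and $\ddb\Psi_*$, correspond under $\Theta$ up to $O(\tau)$. So adding $v\circ\Theta^{-1}$ to $\Psi_Q$ and $v$ to $\Psi_*$ changes the two logarithms by amounts that differ by $O(\tau\eps^{1/4})$. But $\Psi_*+v=\phi_*$ has density $1$. Thus the logarithm of the density of $\hat\phi+w'$ is $O(\tau\eps^{1/4})$. As $b\ge c\eps^{1/8}$ in this region, $w'$ satisfies \eqref{corr}.

\subsubsection*{Patching}
Interpolate between $w'$ and $w$ where $\ell\eps^{-\delta_1}\le R\le2\ell\eps^{-\delta_1}$. By \eqref{w} and \eqref{w'}, there $w-w'=O(\tau\eps^\delta\ell^{2n}R^{2-2n})$ for a smaller $\delta$. So \eqref{corr} is preserved. Finally, cut the result off so that it vanishes on a fixed large ball. On a bounded set all errors are at most $C/L$, which \eqref{corr} allows. This defines $\tilde u$ and completes the proof of Theorem \ref{T4}. \qed

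\subsection{The long-range interaction}
Let $\chi_0$ be a cutoff that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. On the cone put
\[
\zeta_s=\chi_0(\rho/s)\,\mathsf H\rho^{-2n-4},\qquad\cA_s(v)=\int v\,\Delta\zeta_s\,\mu_0 .
\]
The function $\mathsf H\rho^{-2n-4}$ is harmonic. So $\Delta\zeta_s$ is $\mathsf H$ times a function of $\rho$ supported in $[s/2,s]$. By orthogonality on spheres, and because $R^{-N}$ is locally integrable,
\begin{equation}\label{A}
|\cA_s(v)|\le C[v-f-H]_s+C|\p_y\p_{\bar y}H|\qquad(f\in\cL,\ H\in\cH).
\end{equation}

\begin{lemma}\label{flux}
Let $p>2n$, and let $Q_\nu=\eps_\nu^pG_\nu$ with $\eps_\nu\to0$ and $G_\nu\to G$ in $\cP$. For suitable $f_\nu\in\cL$, a subsequence of $\eps_\nu^{-2n}(\phi_{Q_\nu}-\Phi-f_\nu)$ converges on $X_0\setminus\{z=0\}$ to a function $v_G$ with
\[
\cA_s(v_G)=-c_1\int_\CC\chi_0(|y|/s)\,|G|^{2n/p}|y|^{-2n-2}\,dA .
\]
Here $c_1>0$ depends only on $V_0$.
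\end{lemma}
\begin{proof}
Write $\eps=\eps_\nu$. Take $f_\nu$ from \eqref{U} on $B_1$, and put $v_\nu=\phi_{Q_\nu}-\Phi-f_\nu$. By \eqref{U}, on each fixed ball $|v_\nu|\le C\eps^{2n}(\eps+R)^{2-2n}$. Transplant $v_\nu$ to the cone by the flow of $Y$. Where $r\ge C\eps$, Savin's theorem and the equation give
\[
v_\nu=O(\eps^{2n}r^{2-2n}),\qquad\Delta v_\nu=O((\eps/r)^{p'}),\qquad p'=\min\{p,4n\}>2n .
\]
So a limit $v_G$ exists. By \eqref{U} on large balls and \eqref{A}, $\cA_S(v_G)\to0$ as $S\to\infty$.

Let $\zeta=\zeta_s-\zeta_S$, which has compact support, and let $\chi=\chi_0(r/K\eps)$ with $K$ large. Then
\[
\int\chi v_\nu\Delta\zeta=\int\zeta\chi\Delta v_\nu+\int\zeta\big(\Delta(\chi v_\nu)-\chi\Delta v_\nu\big).
\]
Divide by $\eps^{2n}$. The left side tends to $\int v_G\Delta\zeta$. The first term on the right is at most $CK^{2n-p'}$.

In the last term, fix $y$ and rescale by $\eps$ about $(0,y)$. The polynomials converge to the constant $G(y)$. By Theorem \ref{T1} and the decay of $v_\nu$, the functions $\eps^{-2}v_\nu$ converge to $\varphi_{G(y)}-\psi$. By Lemma \ref{AC}, this function is asymptotic to $c_V|G(y)|^{2n/p}r^{2-2n}$, and $r^{2-2n}$ has negative flux through the link of $V_0$.

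Let $\nu\to\infty$ and then $K\to\infty$. By dominated convergence, the last term tends to $-c_1\int_\CC\zeta|_{z=0}\,|G|^{2n/p}dA$. Finally let $S\to\infty$.
\end{proof}

\begin{prop}\label{lower}
Suppose $\alpha<1$. Consider a sequence with $L\to\infty$ along which $Q_*$ converges and $g(Ly)$ converges to a nonconstant polynomial $g_\infty$. Then there are $A$ and $c>0$ such that, for large $L$,
\[
\sup_{B_A\cap\{R\ge1\}}|F^*\omega_Q-\omega_*|\ge cL^{-\alpha}.
\]
\end{prop}
\begin{proof}
Here $p>2n$. Let $ay^k$ be the leading term of the limit of $Q_*$. Rescale by $L$ and apply Lemma \ref{flux} to $Q$ and to $Q_*$, with $\eps=L^{k/p-1}$. Note that $\eps^{2n}=L^{-\alpha}$, and that the right side of \eqref{split} becomes $o(L^{-\alpha})$ away from $\{z=0\}$.

Let $u$ be as in Section \ref{S41}. Along a subsequence, $L^\alpha$ times the rescaled $u$ converges on a ball, modulo $\cL$, to $v=v_{ay^kg_\infty}-v_{ay^k}$. Lemma \ref{flux} gives
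\[
\lim_{s\to0}\cA_s(v)=-c_1|a|^{2n/p}\int_\CC\big(|g_\infty|^{2n/p}-1\big)|y|^{-2-\alpha}\,dA .
\]
The integral converges at $0$ because $\alpha<1$, and at infinity because $k+\deg g_\infty<p$. It is strictly positive, because $|g_\infty|^{2n/p}$ is subharmonic, unbounded, and equal to $1$ at $0$. So $|\cA_s(v)|\ge c_2>0$ for small $s$, independently of the subsequence.

In the iteration of Section \ref{S41} we have $\|H_j\|\le CL^{-\alpha}$ and $\tau_j\eps_j^{2n}\le CL^{-\alpha}\lambda^{j(1-\alpha)}$. By \eqref{rec} there is $\vartheta<1$ such that
\[
\sum_{j=j_0}^JE_j+\|H_J-H_{j_0}\|\le CL^{-\alpha}(\vartheta^{j_0}+\eps_J).
\]
Fix $j_0$ large. Then stop at a scale $T_J$ which is bounded independently of $L$, but so large that $\eps_J$ is small. Applying \eqref{A} at the scale $T_{j_0}$ shows that for large $L$,
\[
|\p_y\p_{\bar y}H_J|\ge c_3L^{-\alpha},
\]
where $c_3$ does not depend on these two choices.

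On $B_{T_J/2}\cap\{R\ge T_J/4\}$, the Schauder estimates give
\[
\omega_Q-\hat\omega=\ddb H_J+O(E_J+\eps_J\|H_J\|+T_J/L).
\]
The first term dominates, so $|\omega_Q-\hat\omega|\ge cL^{-\alpha}$ there. On this set $F^*\hat\omega-\omega_*=O(T_J/L)=o(L^{-\alpha})$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, parts (1) and (2)]
After blowing up at $s_i$, we are in the setting of Section \ref{S32} with $Q_*=Q_{i,t}$, $g=g_{i,t}$ and $L=ct^{\theta_i}$. Since $\theta_i\alpha=2n(p-q)/p$, the number $L^{-\min\{1,\alpha\}}$ is comparable to $e_i(t)$.

Both $Q$ and $Q_*$ converge to $Q_i$. By Theorem \ref{T1}, the two metrics are therefore uniformly smooth near $\Omega$. The difference of their potentials solves a linear elliptic equation with right side $|g|^{2n/p}-1=O(1/L)$. So Theorem \ref{T4} and the Schauder estimates give (1).

If $\alpha<1$, part (2) is Proposition \ref{lower}. If $\alpha\ge1$, it follows from
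\[
\frac{F^*\omega_Q^m}{\omega_*^m}=|g|^{2n/p},\qquad g'(0)=t^{-\theta_i}\Big(\sum_{l\ne i}\frac{q_l}{s_i-s_l}+o(1)\Big).\qedhere
\]
\end{proof}

\section{Bubble tree}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}, part (3)]
Take a point of $X_{Q_t}$, and blow up at the center $s_i$ nearest to its base point. Let $(z_0,y_0)$ be its new coordinates, let $Q=Q_{i,t}g_{i,t}$, and put $\ell_0=\max\{1,|Q(y_0)|^{1/p}\}$.

If $|y_0|$ is large, then all roots of $Q$ are at distance at least $c|y_0|$ from $y_0$, and $c\le|Q(y_0)|\le C|y_0|^q$. Hence in all cases
\[
\ell_0\le C(1+|y_0|)^{1-\sigma},\qquad\|Q_{y_0,s}\|^{1/p}\le C(\ell_0/s)^\sigma\quad\text{for }s\ge\ell_0 .
\]
Choose $A=t^{\delta_1}$ with $\delta_1>0$ so small that $A^4e_l(t)\le1$ for all $l$. There are three cases.
\begin{enumerate}
\item $R\ge A^{\sigma/4}\ell_0$. Then \eqref{U0} with center $y_0$ gives $|\omega_Q-\omega_\Phi|\le CA^{-\sigma^2/4}$.
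\item $R<A^{\sigma/4}\ell_0$ and $|y_0|\le A$. Then $\rho\le CA$. Theorem \ref{T4} compares the potential with that of the bubble, with error $C/A$.
\item $R<A^{\sigma/4}\ell_0$ and $|y_0|>A$. Rescale by $\ell_0$ about $y_0$, and use Theorem \ref{T4} with $k=0$ and $L\ge cA^\sigma$. It compares the potential with that of the product metric, with error $CA^{-\sigma/4}$.
\end{enumerate}
In the last two cases, rescale by $R+\ell_0$ about the point. Every limit of the rescaled hypersurfaces is smooth near the limit point, because the $Q_l$ have simple roots. By Theorem \ref{T1}, both metrics are uniformly smooth at this scale. The Schauder estimates then turn the bounds for the potentials into the same bounds for the metrics.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
By \eqref{U0} and $|\p y|\le1$, the proper function $\max\{|y|,R\}$ is Lipschitz outside a compact set, uniformly for bounded $Q$. So $\omega_Q$ is complete if $X_Q$ is smooth.

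Let $X_{Q_\nu}$ be smooth with $Q_\nu\to Q$, and take base points converging to a regular point of $X_Q$. The sequence is Ricci-flat and noncollapsed. Let $\mathcal Z$ be a subsequential pointed Gromov-Hausdorff limit. By the Lipschitz bound above and the interior estimates, the coordinate functions converge to a continuous map $\mathcal Z\to X_Q$. Let $\Sigma$ be the preimage of $\{z=0\}$. By smooth convergence, $\mathcal Z\setminus\Sigma$ maps bijectively and locally isometrically onto $X_Q\setminus\{z=0\}$.

We use two results of Cheeger and Colding. First, outside a closed set of Hausdorff codimension at least two, $\mathcal Z$ is a manifold and the convergence is smooth \cite[Theorems 6.2 and 7.3]{CC1}. Second, if a closed set has zero measure in codimension one, then each point outside it is joined to almost every other point by a minimal geodesic that avoids it \cite[Theorem 3.7]{CC2}.

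The smooth part of $\mathcal Z$ is thus a connected complex manifold, and $\Sigma$ meets it in a proper analytic subset. So $\Sigma$ has codimension at least two. By the second result, $\mathcal Z$ is the completion of $\mathcal Z\setminus\Sigma$ in its length metric.
\end{proof}

The bubbles can now be read off from the coefficients of $Q$. For $Q\ne0$, let $\ell_Q(y)$ be the unique $s>0$ with $\|Q_{y,s}\|=1$.

\begin{corollary}
Let $X_{Q_\nu}$ be any sequence of smooth hypersurfaces with $Q_\nu\in\cP$. Let $y_\nu\in\CC$ and $\lambda_\nu\ge c\,\ell_{Q_\nu}(y_\nu)$. After passing to a subsequence, $(Q_\nu)_{y_\nu,\lambda_\nu}$ converges to some $Q\in\cP$, and $(X_{Q_\nu},\lambda_\nu^{-2}\omega_{Q_\nu})$, centered over $y_\nu$, converges to $(X_Q,\omega_Q)$ as in Theorem \ref{T1}. The limit is the cone $\CC\times V_0$ if $\lambda_\nu/\ell_{Q_\nu}(y_\nu)\to\infty$. Otherwise $Q\neq0$ along a subsequence, and its roots are the limits of those rescaled roots that stay bounded.
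\end{corollary}
\begin{proof}
The rescaled polynomials are bounded by \eqref{eps}. By uniqueness, rescaling $\omega_{Q_\nu}$ gives the admissible form of the rescaled polynomial. Now apply Theorem \ref{T1}.
\end{proof}

Section 5 of \cite{Yan} realizes each tree that satisfies its degree conditions by one suitably chosen sequence. The corollary applies to every sequence, and so to nested clusters of any depth, multiplicities and rates. If the limit $Q$ has a multiple root, further bubbles form at the singular point of $X_Q$, at scales below $\ell_{Q_\nu}$. We do not describe those here.

\begin{thebibliography}{99}
\bibitem{BH} O. Biquard and H.-J. Hein, \emph{The renormalized volume of a 4-dimensional Ricci-flat ALE space}, arXiv:1901.03647.
\bibitem{CC1} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).
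\bibitem{CC2} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. II}, J. Differential Geom. 54 (2000).
\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{CS} S.-K. Chiu and G. Sz\'ekelyhidi, \emph{Higher regularity for singular K\"ahler-Einstein metrics}, arXiv:2202.11083.
\bibitem{CH} R. Conlon and H.-J. Hein, \emph{Asymptotically conical Calabi-Yau manifolds, I}, Duke Math. J. 162 (2013).
\bibitem{CR1} R. Conlon and F. Rochon, \emph{New examples of complete Calabi-Yau metrics on $\CC^n$ for $n\ge3$}, arXiv:1705.08788.
\bibitem{CR2} R. Conlon and F. Rochon, \emph{Warped quasi-asymptotically conical Calabi-Yau metrics}, arXiv:2308.02155.
\bibitem{HS} H.-J. Hein and S. Sun, \emph{Calabi-Yau manifolds with isolated conical singularities}, Publ. Math. IH\'ES 126 (2017).
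\bibitem{LM} T. Langlais and V. Majewski, \emph{Degenerations of exotic Calabi-Yau metrics through Atiyah's flop}, arXiv:2609.08978.
\bibitem{Li1} Y. Li, \emph{A new complete Calabi-Yau metric on $\CC^3$}, Invent. Math. 217 (2019).
\bibitem{Li2} Y. Li, \emph{A gluing construction of collapsing Calabi-Yau metrics on K3 fibred 3-folds}, Geom. Funct. Anal. 29 (2019).
\bibitem{Liu} J. Liu, \emph{Complete Ricci-flat K\"ahler metrics with prescribed asymptotic cones}, arXiv:2612.13279.
\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).
\bibitem{Sz1} G. Sz\'ekelyhidi, \emph{Degenerations of $\CC^n$ and Calabi-Yau metrics}, Duke Math. J. 168 (2019).
\bibitem{Sz2} G. Sz\'ekelyhidi, \emph{Uniqueness of some Calabi-Yau metrics on $\CC^n$}, Geom. Funct. Anal. 30 (2020).
\bibitem{Yan} D. Yan, \emph{A gluing theorem for collapsing warped-QAC Calabi-Yau manifolds}, arXiv:2412.03742.
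\end{thebibliography}
\end{document}
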